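\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\ind}{\mathsf m}
\numberwithin{equation}{section}

\begin{document}

\title[Morse index for every exponent]{The Morse index of nodal radial solutions of planar Lane-Emden problems for every exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $u_p$ be the least energy sign-changing radial solution of
\[
-\Delta u=|u|^{p-1}u\ \text{ in }B,\qquad u=0\ \text{ on }\partial B,
\]
where $B$ is the unit disc. We determine its Morse index on the whole range $p>1$. The solution is degenerate at exactly three exponents, and its index is $6$, $8$, $10$, $12$ on the four intervals that they bound. This follows from the strict monotonicity in $p$ of the first eigenvalue of a weighted linearized problem. We also prove that a radial solution with $m$ nodal regions has index at most $4m^2-m-2$ for every $p>1$. This bound is optimal.
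\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the radial solutions of the Lane-Emden problem
\begin{equation}\label{LE}
\begin{cases}-\Delta u=|u|^{p-1}u&\text{in }B,\\ u=0&\text{on }\partial B,\end{cases}
\end{equation}
in the unit disc $B\subset\mathbb R^2$, with $p>1$. For each $m\ge1$ there is exactly one radial solution $u_{p,m}$ which has $m$ nodal regions and is positive at the origin. The least energy sign-changing radial solution is $u_p:=u_{p,2}$. The \emph{Morse index} $\ind(u)$ counts, with multiplicity, the negative Dirichlet eigenvalues of $-\Delta-p|u|^{p-1}$. The solution is \emph{degenerate} if $0$ is an eigenvalue.

Aftalion and Pacella \cite{AP} showed that $\ind(u_p)\ge4$, and the bound $\ind(u_{p,m})\ge 3m-2$ is proved in \cite{DIP2}. Exact values have been obtained at the two ends of the range of $p$. De Marchis, Ianni and Pacella \cite{DIP} proved that $\ind(u_p)=12$ for large $p$, using the asymptotic analysis of \cite{GGP}. Amadori, De Marchis and Ianni \cite{ADI} extended this to
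\begin{equation}\label{large}
\ind(u_{p,m})=4m^2-m-2\qquad\text{for $p$ large, depending on $m$},
\end{equation}
as conjectured by Ianni and Salda\~na \cite{IS}. At the other end, Gladiali and Ianni \cite{GI} found that $\ind(u_p)=6$ for $p$ close to $1$ (see \cite{A} for general $m$). They deduced that nonradial solutions with $n$-fold symmetry bifurcate from $u_p$ at \emph{at least one} exponent, for each $n=3,4,5$. Such branches are studied numerically in \cite{FPP}.

These results leave open the index at intermediate exponents and the number of degenerate exponents. Our main result settles both questions for $u_p$.

\begin{theorem}\label{main}
There exist $1<p_3<p_4<p_5<\infty$ such that
\[
\ind(u_p)=\begin{cases}6&\text{if }1<p\le p_3,\\ 8&\text{if }p_3<p\le p_4,\\ 10&\text{if }p_4<p\le p_5,\\ 12&\text{if }p>p_5.\end{cases}
\]
The solution $u_p$ is degenerate if and only if $p\in\{p_3,p_4,p_5\}$. At $p=p_n$ the kernel is spanned by $\phi_n(r)\cos n\vartheta$ and $\phi_n(r)\sin n\vartheta$, with $\phi_n>0$ in $(0,1)$.
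\end{theorem}

By the implicit function theorem, the three bifurcation points of \cite{GI} are therefore the only ones on the curve $p\mapsto u_p$.

As in \cite{DIP}, the index is governed by the first radial eigenvalue $-\kappa(p)^2$ of the weighted operator $|x|^2(-\Delta-p|u_p|^{p-1})$. Theorem \ref{main} is a consequence of the following.

\begin{theorem}\label{mono}
The function $\kappa$ is of class $C^1$, and $\kappa'(p)>0$ for every $p>1$.
\end{theorem}

We do not prove the analogous monotonicity for $m\ge3$. We do show that the value \eqref{large} is the maximum of the index over all exponents.

\begin{theorem}\label{upper}
For every $m\ge1$ and every $p>1$ we have $\ind(u_{p,m})\le4m^2-m-2$.
\end{theorem}

We now describe the proof of Theorem \ref{mono}. There is no limit problem to compare with, and the potential $p|u_p|^{p-1}$ is not monotone in $p$. We describe $u_p$ by a phase and a frequency, and we differentiate in $p$ \emph{at fixed phase}. The resulting equation can be integrated explicitly (Section \ref{s:phase}). A Darboux transformation based on $\partial_ru_p$ then gives a formula for $\kappa'$ whose negative part is controlled by the value of the eigenfunction at the nodal radius (Section \ref{s:formula}). A reflection about the minimum point of $u_p$ shows that a contribution from the outer part of the disc is larger (Section \ref{s:est}).

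The reduction to a weighted problem is taken from \cite{DIP,GI,ADI}, and $\partial_r u_p$ already serves as a comparison function in \cite{AP,DIP}. The Emden-Fowler and Darboux transformations and phase variables of Pr\"ufer type are classical. The only numerical inputs are values of elementary functions and a few tabulated constants for Bessel functions.

\tableofcontents

\section{Preliminary results}\label{s:prel}

We use the parameters
\[
q=p+1,\qquad a=1/q\in(0,\tfrac12),\qquad \alpha=1-2a .
\]
For $t\le0$ put $v(t)=u_{p,m}(e^t)$ and $W=pe^{2t}|v|^{p-1}$, so that $v''+e^{2t}|v|^{p-1}v=0$. From now on a prime denotes $\partial_t$ and a dot denotes $\partial_a$ at fixed $t$. The zeros $t_i$ and the critical points $c_i$ of $v$ are ordered as
\[
t_1<c_1<t_2<\dots<c_{m-1}<t_m=0 .
\]
The function $\zeta=e^{-t}v'$ solves $\zeta''=(1-W)\zeta$.

We recall the following facts from \cite[Section 3]{ADI}. The solution $u_{p,m}$ is radially nondegenerate. The operator $-\partial_t^2-W$ on $(-\infty,0)$, with Dirichlet condition, has exactly $m$ negative eigenvalues $-\kappa_j^2$. They are simple, with $\kappa_1>\dots>\kappa_{m-1}>1>\kappa_m>0$, and
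\begin{equation}\label{index}
\ind(u_{p,m})=m+2\sum_{j=1}^{m-1}\big(\lceil\kappa_j\rceil-1\big).
\end{equation}
By separation of variables, the kernel of the linearized operator is spanned by the products of the $j$-th eigenfunction with $\cos\kappa_j\vartheta$ and $\sin\kappa_j\vartheta$, for those $j$ for which $\kappa_j$ is an integer.

For $p\to\infty$ we use one result of \cite[Theorem 2.5]{IS}, due to \cite{GGP} when $i=1$:
\begin{equation}\label{infty}
W(c_i)\to2(x_i^2-1),\quad\text{where }x_0=1,\quad (x_i-1)e^{-\frac1{x_i-1}}=(x_{i-1}+1)e^{\frac1{x_{i-1}+1}}.
\end{equation}
Here $x_i=\theta_i/2$ in the notation of \cite{IS}, and $x_i>1$ for $i\geq1$.

As $p\to1$, the entire radial solution with value $1$ at the origin converges in $C^2_{\rm loc}$ to the Bessel function $J_0$. Since $u_{p,m}$ is a rescaling of this solution, $W\to j_{0,m}^2e^{2t}$ in $L^1(-\infty,0)$, where $j_{\nu,n}$ is the $n$-th positive zero of $J_\nu$. We shall use the values
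\begin{gather*}
j_{0,1}=2.404825\ldots,\qquad J_1(j_{0,1})=0.51914\ldots,\\
j_{1,1}=3.8317\ldots,\qquad j_{2,1}=5.1356\ldots,\qquad j_{0,2}=5.5200\ldots
\end{gather*}

\begin{lemma}\label{l:start}
Let $m=2$, and let $\psi>0$ be the eigenfunction associated with $\kappa=\kappa_1$. Then $\kappa$ is a $C^1$ function of $a$, and
\begin{equation}\label{HF}
-\frac{d\kappa^2}{da}\int_{-\infty}^0\psi^2\,dt=\mathcal J:=-\int_{-\infty}^0\dot W\psi^2\,dt .
\end{equation}
Moreover $\kappa>2.29$ for $p$ close to $1$.
\end{lemma}

\begin{proof}
The solution depends in a $C^1$ way on $a$, and its zeros are simple. Near them $\dot W=O(|t-t_i|^{p-2})$, and $a\mapsto W$ is $C^1$ with values in $L^1$. So \eqref{HF} is the usual formula for the derivative of a simple eigenvalue.

As $p\to1$, $\kappa$ tends to the number $\kappa_*$ defined by $j_{\kappa_*,1}=j_{0,2}$. The map $\nu\mapsto j_{\nu,1}$ is increasing, and it is concave for $\nu\ge0$ by \cite{E}. Hence $j_{2.29,1}\le j_{2,1}+0.29(j_{2,1}-j_{1,1})<5.515<j_{0,2}$, and $\kappa_*>2.29$.
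\end{proof}

\section{Phase variables and their dependence on the exponent}\label{s:phase}

In this section $m$ is arbitrary. Let $E=\frac12v'^2+ae^{2t}|v|^q>0$. In each nodal region define
\begin{gather*}
\tau=-\frac{v'\operatorname{sgn}v}{\sqrt{2E}},\qquad Z=\frac{q\sqrt{2E}}{2|v|},\qquad D=Z-\tau,\\
\sigma=1-\tau^2,\qquad z=-\log\sigma,\qquad \xi=\sigma^a,\qquad\gamma=\sigma+2a\tau^2,\qquad\Lambda=\xi Z .
\end{gather*}
We think of $\tau$ as a phase and of $\Lambda$ as a frequency. Both are invariant under the scaling of the equation. Since $\sigma=ae^{2t}|v|^q/E$, we have $\Lambda=\frac q2\sqrt{2E}\,(ae^{2t}/E)^a$, so $\Lambda$ is $C^1$ in $(t,a)$ across the zeros of $v$. The equation for $v$ gives
\begin{equation}\label{sys}
\begin{gathered}
\tau'=\sigma D,\qquad Z'=Z(\sigma+2a\tau Z),\qquad D'=\tau(\sigma+2aZ^2),\\
E'=2\sigma E,\qquad \Lambda'=\gamma\Lambda,\qquad z'=2\tau D,\qquad W=2(1-a)\sigma Z^2,
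\end{gathered}
\end{equation}
and, because $E\tau/Z=-avv'$,
\begin{equation}\label{vir}
(E\tau/Z)'=E(\sigma-2a\tau^2),\qquad (Ee^{-2t})'=-2\tau^2Ee^{-2t}=-\zeta^2 .
\end{equation}

On $(-\infty,t_1)$ we have $(\sqrt E(Z-2\tau))'=2a\sqrt E\,\tau Z^2>0$, and so $Z>2\tau$. In the other nodal regions $D\ge D(c_i)=\Lambda(c_i)$. Thus $D>0$ everywhere. The phase increases from $0$ to $1$ on the \emph{outer arcs} $(-\infty,t_1)$ and $(c_i,t_{i+1})$. It increases from $-1$ to $0$ on the \emph{inner arcs} $(t_i,c_i)$.

The derivative with respect to $a$ at fixed phase is
\[
\delta=\partial_a+C\partial_t,\qquad C=-\dot\tau/\tau' .
\]
Set $\nu=-C'$. Then $\delta(f')=(\delta f)'+\nu f'$ for every $f$. The choice $f=\tau$ shows that $\delta D=\delta Z=\nu D$.

\begin{lemma}\label{l:nu}
Let $K(t)=E(t)^{-1}\int_{-\infty}^tzE'$. Then
\begin{equation}\label{nu}
\nu=(z-K)\frac{Z^2}{D^2},\qquad \frac{d}{da}\log\Lambda(t_*)=-K(t_*)\quad\text{for }t_*=t_i\text{ or }c_i .
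\end{equation}
Moreover $\nu>0$ on $(-\infty,t_1)$, both $C$ and $\nu$ are bounded near $-\infty$, and $C\to dt_i/da$ as $t\to t_i$.
\end{lemma}

\begin{proof}
Applying $\delta$ to the equation for $D$ gives $D\nu'=2\tau[Z^2-\nu(\sigma+2a\tau Z)]$. For $\Phi=ED^2/Z^2$ we therefore have
\begin{equation}\label{Phi}
\Phi'/\Phi=2\tau(\sigma+2a\tau Z)/D,\qquad(\Phi\nu)'=Ez' .
\end{equation}
Hence $\widetilde K:=z-\nu D^2/Z^2$ satisfies $(E\widetilde K)'=zE'$ in each nodal region. In particular it has finite one-sided limits at each $t_i$. Also
\[
\partial_a\log\Lambda+C\gamma=\delta\log\Lambda=-z+\nu D/Z=-\widetilde K+(z-\widetilde K)\tau/D .
\]
The last term vanishes at $c_i$ and tends to $0$ at $t_i$.

Near $t_i$ we have $\dot z=-q\dot v/v+O(|\log|v||)$ and $z'=-qv'/v+O(1)$. So $C=-\dot z/z'$ tends to $dt_i/da$ from both sides. It follows that $\widetilde K$ is continuous and that $\frac{d}{da}\log\Lambda(t_*)=-\widetilde K(t_*)$.

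With $r=e^t$, the quotients $\tau/r$ and $D/r$ are positive $C^1$ functions of $(r,a)$ up to $r=0$, where they are equal. Thus $C$ and $\nu=\delta\log D$ are bounded near $-\infty$, and $E\widetilde K\to0$ there. This gives $\widetilde K=K$. Finally $\Phi\nu=\int_{-\infty}^tEz'>0$ for $t<t_1$.
\end{proof}

We compare $K$ with an average which depends only on $a$. Put
\[
b(a)=\int_0^1\xi\,d\tau,\qquad \bar K(a)=-\frac{d\log b}{da}=\frac1b\int_0^1z\xi\,d\tau,\qquad K_0=2\log2-1>0.386 .
\]
Since $b=\frac{\sqrt\pi}2\Gamma(a+1)/\Gamma(a+\frac32)$, we have $\bar K=\frac12\sum_{n\ge0}[(n+a+1)(n+a+\frac32)]^{-1}$. This is decreasing in $a$ and equals $K_0$ at $a=\frac12$. Comparison with the telescoping series $\frac12\sum_{n\geq0}[(n+a+\frac56)(n+a+\frac{11}6)]^{-1}$ gives $\bar K\ge(2a+\frac53)^{-1}$. Therefore
\begin{equation}\label{b}
\bar K\ge K_0,\qquad b\le\bar b:=(1+1.2a)^{-1/2}.
\end{equation}

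\begin{proposition}\label{p:K}
We have $K\ge\bar K$ on each interval $[t_i,c_i]$. Moreover
\begin{equation}\label{Lam}
\Lambda(t_1)\ge j_{0,1}e^{K_0(\frac12-a)},\qquad 3.8<\Lambda(c_i)\le b\sqrt{x_i^2-1},\qquad\Lambda(c_1)\le5.1\,b .
\end{equation}
\end{proposition}

\begin{proof}
The even function
\begin{equation}\label{h}
h(\tau)=\frac1{\tau\xi}\int_0^\tau(\bar K-z)\xi\,d\tau
\end{equation}
is bounded and nonincreasing on $(0,1)$, by Lemma \ref{l:h}. It solves $h(\sigma-2a\tau^2)+\tau\sigma h_\tau=\sigma(\bar K-z)$. By \eqref{vir},
\[
(hE\tau/Z)'=E\sigma(\bar K-z)-E\sigma\tau^2h_\tau/Z .
\]
We integrate up to $t_*=t_i$ or $c_i$ and use $E/Z^2=2a^2v^2$. This yields
\[
E(t_*)\big(K(t_*)-\bar K\big)=4a^2\int_{-\infty}^{t_*}(-h_\tau)\,\tau^2\,v^2\,\frac ZD\,\tau'\,dt .
\]
Outer arcs contribute positively and inner arcs negatively. Compare each inner arc with the preceding outer arc, at equal values of $|\tau|$. On the outer arc $|v|^q=q\sigma Ee^{-2t}$ is larger, by \eqref{vir}. So is $Z/D$, which is above $1$ on outer arcs and below $1$ on inner arcs. Hence $K(t_*)\ge\bar K$.

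On an inner arc $K'=2\sigma(z-K)$ and $z'<0$. So $z-K$ can only change sign from positive to negative, and the minimum of $K$ is attained at an endpoint. This proves the first claim.

By \eqref{nu}, both $\Lambda(t_*)/b$ and $\Lambda(t_*)e^{K_0a}$ are nonincreasing in $a$. As $a\to\frac12$ we have $\Lambda(t_1)\to j_{0,1}$ and $\Lambda(c_i)\to j_{1,i}$. As $a\to0$ we have $b\to1$ and $\Lambda(c_i)^2\to x_i^2-1$, by \eqref{infty}. Together with $x_1<5.19$ (Lemma \ref{l:x}), this gives \eqref{Lam}.
\end{proof}

\section{A formula for the derivative of the first eigenvalue}\label{s:formula}

In Sections \ref{s:formula}--\ref{s:proof} we take $m=2$ and write $c=c_1$, $\Lambda_c=\Lambda(c)$. We assume that
\[
\kappa\ge2.29,\qquad\text{and we set}\quad k=\sqrt{\kappa^2-1}>2.06 .
\]
Let $e_\tau=\tau'/\tau$ and $g=\zeta'/\zeta=e_\tau-\tau^2$. Note that $g=-1$ at $t_1$ and at $0$. To a solution of
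\begin{equation}\label{lin}
\psi''=(\kappa^2-W)\psi
\end{equation}
we associate
\[
\eta=\psi'-g\psi,\qquad F=\eta^2-k^2\psi^2-2\tau^2\psi\eta,\qquad H=\psi'^2+(W-\kappa^2)\psi^2 .
\]
From $g'+g^2=1-W$ we get $\eta'=k^2\psi-g\eta$. Consequently $(\psi\eta)'=\eta^2+k^2\psi^2$ and
\begin{equation}\label{F}
F'=-2e_\tau(\eta^2+k^2\psi^2+2\tau^2\psi\eta),\qquad (F/\tau^2)'=-4e_\tau\eta^2/\tau^2 .
\end{equation}
At $t_1$ and at $0$ we have $F=\psi'^2-\kappa^2\psi^2$. If $\psi$ behaves like a positive multiple of $e^{\kappa t}$ at $-\infty$, then $\zeta\eta=\zeta^2(\psi/\zeta)'=k^2\int_{-\infty}^t\zeta\psi$. In that case $\psi>0$ and $\eta>0$ on $(-\infty,c)$.

\begin{lemma}\label{l:id}
Away from $t_1$ and $c$, every solution of \eqref{lin} satisfies
\[
-\dot W\psi^2=\nu F+\big(CH+\nu e_\tau\psi^2\big)' .
\]
\end{lemma}

\begin{proof}
We have $\delta g=\nu e_\tau$. Applying $\delta$ to $W=1-g'-g^2$ gives
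\[
-\dot W=CW'+(\nu e_\tau)'+\nu g'+2\nu e_\tau g .
\]
Multiply by $\psi^2$ and use $H'=W'\psi^2$ and $C'=-\nu$. The result is
\[
-\dot W\psi^2=(CH+\nu e_\tau\psi^2)'+\nu(H+g'\psi^2-2e_\tau\psi\eta).
\]
It remains to observe that $H+g'\psi^2=\eta^2+2g\psi\eta-k^2\psi^2$.
\end{proof}

To remove the singularity at $c$ we introduce the weight
\[
M(t)=K(c)\exp\Big(-4a\int_c^t\tau^2\Big).
\]
It satisfies
\begin{equation}\label{M}
(M\psi\eta)'=M(\eta^2+k^2\psi^2-4a\tau^2\psi\eta)=MF+2M(k^2\psi^2+\alpha\tau^2\psi\eta)\ge0 .
\end{equation}
On $(t_1,0)$ we also set $\nu_0=\Phi^{-1}\int_c^tEz'\ge0$.

\begin{proposition}\label{p:J}
If $\psi>0$ is the first eigenfunction, then
\[
\mathcal J=\int_{-\infty}^0I\,dt,\qquad I:=\nu F+(M\psi\eta)'=(\nu+M)F+2M(k^2\psi^2+\alpha\tau^2\psi\eta).
\]
Moreover $\nu+M\ge\nu_0$ on $(t_1,0)$.
\end{proposition}

\begin{proof}
By Lemma \ref{l:id}, $-\dot W\psi^2-I$ is the derivative of
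\[
CH+(\nu+M)e_\tau\psi^2-M(\psi\psi'+\tau^2\psi^2).
\]
This function is continuous at $c$, because $\nu+M$ vanishes there to second order. At the zeros of $v$ we have $\nu=O(z)$ and $e_\tau=O(\sigma^{1-a})$. So, by Lemma \ref{l:nu}, the function is continuous at $t_1$ and vanishes at $0$ and at $-\infty$. The formula follows.

By \eqref{Phi}, $\nu=\nu_0-K(c)\Phi(c)/\Phi$. Furthermore $\Phi'/\Phi-4a\tau^2=2\tau\gamma/D$ has the sign of $t-c$. Hence $K(c)\Phi(c)/\Phi\le M$.
\end{proof}

\section{Estimates in the two nodal regions}\label{s:est}

We normalize the first eigenfunction by $\psi(t_1)=1$. This section proves the following estimate.

\begin{proposition}\label{p:est}
If $\kappa\ge2.29$, then
\begin{equation}\label{est1}
\mathcal J\ge(0.0757q^2+0.22)\,\psi'(0)^2+K_0\kappa-0.469\,(2\kappa-1)q^2 .
\end{equation}
Moreover, for every $x\in(0,1)$ such that $x/(1-x^2)\le1.03\,(e^{0.1514q}-1)$,
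\begin{equation}\label{est2}
|\psi'(0)|\ge\kappa+x(\kappa+1.93).
\end{equation}
\end{proposition}

We treat the three arcs separately and combine the results at the end of the section.

\subsection{The positive nodal region}

\begin{lemma}\label{l:first}
We have $\eta(t_1)\ge\kappa$, and $F\ge-(2\kappa-1)\tau^2$ on $(-\infty,c)$.
\end{lemma}

\begin{proof}
Keep $\kappa$ fixed and let $a$ vary. For the moment let $\psi$ be the solution of \eqref{lin} with $e^{-\kappa t}\psi\to1$ at $-\infty$, and let $R=\psi'/\psi$. By \eqref{F}, $F<0$ on $(-\infty,t_1)$. Since $(\psi^2\dot R)'=-\dot W\psi^2$ and $\psi^2R'=-H$, Lemmas \ref{l:nu} and \ref{l:id} give
\[
\psi(t_1)^2\frac d{da}R(t_1)=\int_{-\infty}^{t_1}\nu F\,dt<0 .
\]
Letting $a\to\frac12$ we obtain $R(t_1)\ge\kappa-d_\kappa$, where $d_\kappa=jJ_{\kappa+1}(j)/J_\kappa(j)$ and $j=j_{0,1}$.

The number $d_\kappa=\sum_n2j^2/(j_{\kappa,n}^2-j^2)$ decreases with $\kappa$, and $d_\kappa=j^2/(2\kappa+2-d_{\kappa+1})$. Since $J_0(j)=0$, we find $d_1=2$, $d_2=4-j^2/2$ and $d_3=6-j^2/d_2<0.783$. Hence $d_\kappa\le j^2/(6.58-0.783)<1$, and $R(t_1)\ge\kappa-1$.

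For the normalized eigenfunction this gives $\eta(t_1)\ge\kappa$ and $F(t_1)\ge-(2\kappa-1)$. By \eqref{F}, the minimum of $F/\tau^2$ on $(-\infty,c)$ is attained at $t_1$.
\end{proof}

\begin{lemma}\label{l:A}
$\displaystyle\int_{-\infty}^{t_1}I\,dt\ge K_0\kappa-0.328\,(2\kappa-1)q^2$.
\end{lemma}

\begin{proof}
We have $\nu>0$ on this arc and $M(t_1)\ge K_0$. By Lemma \ref{l:first}, it is enough to prove that $\int_{-\infty}^{t_1}\tau^2\nu\le0.328q^2$. Put $L_1=\int_{-\infty}^{t_1}\tau^2dt$. An integration by parts gives
\[
\frac{dL_1}{da}=\frac{dt_1}{da}-\int_{-\infty}^{t_1}C(\tau^2)'\,dt=-\int_{-\infty}^{t_1}\tau^2\nu\,dt .
\]
Regard $Y=\Lambda/\tau$ as a function of $\xi\in(0,1)$. Then $Y>2\xi$, and $Y\to2$ as $\xi\to1$. From \eqref{sys} we get $\xi'=-2a\tau^2(Y-\xi)$, and then
\[
2aL_1=\int_0^1\frac{d\xi}{Y-\xi},\qquad
-\frac{dY}{d\xi}=\frac Y{Y-\xi}-\frac{q}{2(\xi^{-q}-1)}\cdot\frac{Y(Y-2\xi)}{\xi(Y-\xi)} .
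\]
For $Y\ge2\xi$, the last right-hand side is decreasing in $Y$ and nondecreasing in $q$. By comparison, $Y(\xi)$ is nondecreasing in $q$. So $2aL_1$ is nondecreasing in $a$.

By \eqref{vir}, the limit of $2aL_1$ as $a\to\frac12$ is $-\log J_1(j_{0,1})<0.656$. Therefore $-dL_1/da\le L_1/a\le0.328q^2$.
\end{proof}

\subsection{From the nodal radius to the minimum radius}

\begin{lemma}\label{l:B}
$\displaystyle\int_{t_1}^cI\,dt\ge-0.141\,(2\kappa-1)q^2$.
\end{lemma}

\begin{proof}
Where $F\ge0$ we have $I\ge0$, by Proposition \ref{p:J}. Where $F<0$ we have $I\ge\nu F\ge-(2\kappa-1)\tau^2\nu^+$, by \eqref{M} and Lemma \ref{l:first}. So we must estimate $\int\tau^2\nu^+$.

On this arc $\xi'=2a|\tau|D\xi$ and $D^3\ge Z^2(Z+3|\tau|)$. Also $z-K\le q\log(\xi_0/\xi)$ with $\xi_0=e^{-aK_0}$, by Proposition \ref{p:K}. Hence
\[
\int_{t_1}^c\tau^2\nu^+dt\le\frac{q^2}2\int_0^{\xi_0}\frac{|\tau|\log(\xi_0/\xi)}{\Lambda+3\xi|\tau|}\,d\xi
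\le\frac{q^2}2\int_0^1\frac{\log(1/s)}{\Lambda(t_1)/\xi_0+3s}\,ds .
\]
By \eqref{Lam}, $\Lambda(t_1)/\xi_0\ge2j_{0,1}/\sqrt e>2.917$. Since $\int_0^1\frac{\log(1/s)}{1+s}ds=\frac{\pi^2}{12}$, the right-hand side is at most $\pi^2q^2/(24\cdot2.917)<0.141q^2$.
\end{proof}

\subsection{From the minimum radius to the boundary}

Put
\[
\rho=E/E(c),\qquad\rho_*=\rho(0),\qquad L=\int_c^0\tau^2dt .
\]

\begin{lemma}\label{l:rho}
We have $\rho_*\ge1.435$ and $L\ge0.0757q$.
\end{lemma}

\begin{proof}
On $(c,0)$ we have $(\tau/Z)'\le\sigma-2a\tau^2=2\sigma-\gamma$, by \eqref{vir}. Hence $\Lambda\le\Lambda_c\rho e^{-\tau/Z}$. Since also $D\le Ze^{-\tau/Z}$, we get
\[
\frac{d\rho}{d\tau}=\frac{2\rho}D\ge\frac{2\xi}{\Lambda_c}e^{2\tau/Z}\ge\frac{2\xi}{\Lambda_c}+\frac{4\tau\xi^2}{\Lambda_c^2\rho_*}.
\]
We integrate, and use $\Lambda_c\le5.1b$ and $(1+2a)b^2\le1.25$, which follows from \eqref{b}. This gives
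\[
\rho_*-1\ge\frac{2b}{\Lambda_c}+\frac2{(1+2a)\Lambda_c^2\rho_*}\ge0.39215+\frac{0.0615}{\rho_*},
\]
so $\rho_*\ge1.435$. By \eqref{vir}, $2a\int_c^0\tau^2E=\int_c^0\sigma E=\frac12(E(0)-E(c))$. As $E$ is increasing, $L\ge\frac q4(1-1/\rho_*)\ge0.0757q$.
\end{proof}

The two arcs of the negative nodal region can be described by the same system. Set
\begin{align*}
y&=|\tau|\eta,& w&=k^2\psi/|\tau|+y&&\text{on }[t_1,c),\\
y&=-\tau\eta,& w&=k^2\psi/\tau-y&&\text{on }(c,0].
\end{align*}
Let $s=\int_{t_1}^t\tau^2$ in the first case and $s=\int_t^0\tau^2$ in the second. The equations for $\psi$ and $\eta$ give, in both cases,
\begin{equation}\label{yw}
y_s=w,\qquad w_s=(1+k^2/\tau^4)\,y,\qquad y\to\Lambda_c\psi(c)\quad\text{as }t\to c .
\end{equation}

\begin{lemma}\label{l:C}
$\displaystyle\int_c^0I\,dt\ge(0.0757q^2+0.22)\,\psi'(0)^2$.
\end{lemma}

\begin{proof}
\emph{Step 1: the second term of $I$.} An integration by parts gives
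\[
\int_c^0M\tau^2\psi\eta\,dt=\int_c^0M\big[(1+2a)\tau^4-2\tau\sigma D\big]\psi^2dt .
\]
Since $D>3.8$, we have $Z^2\le1.6D^2$. So $d(D^2)/dz\le\sigma+3.2aD^2$, and
\[
D\le(\Lambda_c^2+1)^{1/2}\sigma^{-1.6a}\le5.2\,\sigma^{-1.6a}.
\]
Using $\tau\sigma\le0.385$, we obtain
\[
2\alpha\tau\sigma D\le10.4\,\alpha(\tau\sigma)^{1-1.6a}\le4.004\,\alpha e^{1.6a}\le4.004<k^2 .
\]
Thus $\int_c^0M(k^2\psi^2+\alpha\tau^2\psi\eta)\,dt\ge0$.

\emph{Step 2: a lower bound for $F$.} At $t=0$ we have $y=-w=|\psi'(0)|$. By \eqref{yw}, $y_{ss}\ge\kappa^2y$ as long as $y>0$. Therefore
\[
y\ge|\psi'(0)|\big(\cosh\kappa s-\kappa^{-1}\sinh\kappa s\big)\ge|\psi'(0)|\,k/\kappa .
\]
It follows that
\[
\eta^2+k^2\psi^2+2\tau^2\psi\eta\ge(1-k^{-2})\eta^2\ge(1-2\kappa^{-2})\frac{\psi'(0)^2}{\tau^2}\ge0.61\,\frac{\psi'(0)^2}{\tau^2}.
\]
Integrating \eqref{F} from $t$ to $0$ gives $F\ge\psi'(0)^2(1+0.61\,\sigma/\tau^2)$.

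\emph{Step 3: two integrals of $\nu_0$.} The function $P=\nu_0D^2/Z^2$ satisfies $0\le P\le z$ and $P'=2\tau D-2\sigma P$. By \eqref{sys},
\[
\Big(\frac{P\tau}D\Big)'=2\tau^2+2\sigma P-\gamma\nu_0,\qquad\Big(\frac P{\tau D}\Big)'=2-\frac{\gamma\nu_0}{\tau^2}.
\]
Both quotients vanish at $c$ and at $0$. Since $\gamma=2a+\alpha\sigma$ and $\nu_0\le1.6P$, the first identity gives $\int_c^0\nu_0\ge qL$. The second gives $\int_c^0\nu_0(2a+\sigma/\tau^2)=2|c|$. As $2(|c|-L)=\log\rho_*$, we conclude that
\[
\int_c^0\nu_0\Big(1+0.61\frac\sigma{\tau^2}\Big)dt=(1-1.22a)\int_c^0\nu_0\,dt+1.22|c|\ge qL+0.61\log\rho_* .
\]
The claim follows from the three steps, the bound $\nu+M\ge\nu_0$ and Lemma \ref{l:rho}.
\end{proof}

\subsection{Reflection about the minimum radius}

Let $\chi$ solve \eqref{lin} with $\chi(c)=0$ and $\chi'(c)=1$. On $(c,0]$ we have $\zeta>0$ and $\zeta\chi'-\zeta'\chi=k^2\int_c^t\zeta\chi$. Hence $\chi>0$ and $\omega:=\chi'/\chi-g>0$ there.

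\begin{lemma}\label{l:refl}
We have
\[
|\psi'(0)|\ge\kappa+\omega(0)\Big(1+\frac{2\kappa}{k^2}\Big),\qquad \omega(0)\ge\frac{e^{2L}-1}2\big(k^2-\omega(0)^2\big).
\]
\end{lemma}

\begin{proof}
Use $\lambda=|\tau|$ as the variable on both arcs. Write $D_-$ for $D$ on $(t_1,c)$ and $D_+$ for $D$ on $(c,0)$. Then
\[
\frac{dD_\pm}{d\lambda}=\frac{\lambda\,[\sigma+2a(D_\pm\pm\lambda)^2]}{\sigma D_\pm},\qquad D_\pm|_{\lambda=0}=\Lambda_c ,
\]
so $D_-\le D_+$. System \eqref{yw} becomes
\[
-\frac{dy}{d\lambda}=\frac{\lambda^2}{\sigma D_\pm}\,w,\qquad-\frac{dw}{d\lambda}=\frac{\lambda^2+k^2\lambda^{-2}}{\sigma D_\pm}\,y .
\]
The coefficients are positive and integrable near $\lambda=1$. By Picard iteration, for equal positive data at $\lambda=1$ the solution with $D_-$ is at least as large as the solution with $D_+$.

Let $\psi_*$ be the solution of \eqref{lin} on $[c,0]$ whose data $(y,w)$ at $0$ equal those of $\psi$ at $t_1$. This means that
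\[
\eta_*(0)=-\eta(t_1),\qquad\psi_*(0)=1+2\eta(t_1)/k^2 .
\]
The comparison and the limit in \eqref{yw} give $\psi_*(c)\le\psi(c)$. Taking Wronskians with $\chi$, we find
\[
\psi(c)=\chi(0)|\psi'(0)|,\qquad\psi_*(c)=\chi(0)\big(\omega(0)\psi_*(0)-\eta_*(0)\big).
\]
Since $\eta(t_1)\ge\kappa$, the first inequality follows.

For the second, let $U=g+1=\sigma Z/\tau$. On $(c,0)$ we have
\[
g'=U\big(2-U-2(1-a)\tau Z\big)\le U(2-Z/\tau)<0 .
\]
Moreover $\omega'=k^2-\omega^2-2g\omega$, with $\omega(c)=0$ and $\omega'(c)=k^2/3$. At a first zero of $\omega'$ we would have $\omega''=-2g'\omega>0$, which is impossible. So $\omega$ is increasing, and
\[
(\zeta^2\omega)'=(k^2-\omega^2)\zeta^2\ge(k^2-\omega(0)^2)\zeta^2 .
\]
By \eqref{vir}, $\int_c^0\zeta^2=\frac12(e^{2L}-1)\zeta(0)^2$. This completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:est}]
Inequality \eqref{est1} is the sum of Lemmas \ref{l:A}, \ref{l:B} and \ref{l:C}. Lemmas \ref{l:rho} and \ref{l:refl}, with $k>2.06$, give $\omega(0)\ge kx$. Hence $|\psi'(0)|\ge\kappa+x(k+2\kappa/k)$. Since $0<\kappa-k<\frac1{2k}$,
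\[
k+\frac{2\kappa}k-\kappa-2=-(\kappa-k)\Big(1-\frac2k\Big)\ge-\frac1{2k}\Big(1-\frac2k\Big)\ge-\frac1{16},
\]
and \eqref{est2} follows.
\end{proof}

\section{Proofs of Theorems \ref{main} and \ref{mono}}\label{s:proof}

\begin{proof}[Proof of Theorem \ref{mono}]
Suppose that $\kappa\ge2.29$. For $0<x<1$, the quotient $(\kappa+x(\kappa+1.93))^2/(2\kappa-1)$ increases with $\kappa$, because $(1+x)(\kappa-1)>1.93x$. So Proposition \ref{p:est} gives
\begin{equation}\label{final}
\frac{\mathcal J}{(2\kappa-1)q^2}\ge\Big[N(x)\Big(0.0757+\frac{0.22}{q^2}\Big)+\frac{0.193}{q^2}\Big]-0.469,
\end{equation}
where $N(x)=(2.29+4.22x)^2/3.58$.

We split $[2,\infty)$ into six intervals. On each of them it is enough to check the condition on $x$ at the left endpoint and to evaluate the bracket at the right endpoint.
\[
\begin{array}{c|c|c|c|c|c}
q&x&\frac{x}{1-x^2}\le&1.03(e^{0.1514q}-1)\ge&N(x)\ge&\text{bracket}\ge\\ \hline
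{[2,\,2.3]}&0.325&0.3634&0.3642&3.74&0.475\\
{[2.3,\,2.6]}&0.37&0.4287&0.4290&4.14&0.476\\
{[2.6,\,3]}&0.41&0.4929&0.4968&4.51&0.473\\
{[3,\,3.6]}&0.46&0.5835&0.5921&5.00&0.478\\
{[3.6,\,5]}&0.53&0.7371&0.7464&5.72&0.491\\
{[5,\,\infty)}&0.65&1.1256&1.1658&7.07&0.535
\end{array}
\]
Thus the right-hand side of \eqref{final} is positive for every $q$. Since $a$ decreases with $p$, \eqref{HF} shows that $d\kappa/dp>0$ whenever $\kappa\ge2.29$. By Lemma \ref{l:start}, this last condition holds for $p$ close to $1$. It therefore holds for all $p>1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By \eqref{index}, $\ind(u_p)=2\lceil\kappa(p)\rceil$. We have $j_{3,1}>j_{1,2}-1>j_{0,2}$, since $j_{3,1}=6.38\ldots$ and $j_{1,2}=7.01\ldots$ So the limit $\kappa_*$ in the proof of Lemma \ref{l:start} lies in $(2,3)$. By \cite[Theorem 1.1]{DIP}, $\ind(u_p)=12$ for large $p$, that is, $5<\kappa(p)\le6$.

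As $\kappa$ is continuous and strictly increasing, it stays in $(2,6)$. It takes each value $n=3,4,5$ at exactly one exponent $p_n$. The description of the kernel follows from Section \ref{s:prel}, since $0<\kappa_2<1$.
\end{proof}

\section{Proof of Theorem \ref{upper}}

We return to an arbitrary $m$. The proof rests on a barrier for the Riccati equation associated with \eqref{lin}.

\begin{lemma}\label{l:bar}
Let $1\le i\le m-1$. The function $S=2\xi-1-\alpha\tau\xi\Lambda$ equals $-1$ at $t_i$ and at $t_{i+1}$, and
\[
\mathcal R:=S'+S^2+W<(4i+2)^2\qquad\text{on }(t_i,t_{i+1}).
\]
\end{lemma}

\begin{proof}
Write $\Lambda_c=\Lambda(c_i)$ and $T=(4i+2)^2-5$. Let $l=5.1$ if $i=1$, and $l=4i+\frac32$ if $i\ge2$. Then $T-l^2\ge4.75$. By \eqref{b}, \eqref{Lam} and Lemma \ref{l:x}, we also have $\Lambda_c\le\bar b\,l$.

Put $X=\alpha\tau\Lambda$ and $Q=\Lambda^2-2\xi\tau\Lambda$. From \eqref{sys},
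\begin{gather*}
\xi'=-2a\tau(\Lambda-\xi\tau),\qquad(\tau\xi\Lambda)'=\Lambda^2(\sigma-2a\tau^2)+4a\xi\tau^3\Lambda,\\
Q'=-4\tau\Lambda\xi'\ge0,\qquad W=(1+\alpha)\sigma^\alpha\Lambda^2 .
\end{gather*}
The inequalities $\xi\le1-a\tau^2$ and $\sigma^\alpha\le1-\alpha\tau^2-a\alpha\tau^4$ imply
\[
(2\xi-1)^2+4a\xi\tau^2\le1,\qquad(1+\alpha)\sigma^\alpha-\alpha(\sigma-2a\tau^2)\le1+a\alpha-\alpha^2\tau^2 .
\]
Expanding $\mathcal R$, we obtain
\begin{equation}\label{R}
\mathcal R\le1+\alpha Q+a\big[(2+\alpha)\Lambda^2-4\tau\Lambda\big]-(1-\xi^2)X^2+4\xi(1-\xi-a\tau^2)X .
\end{equation}

On the inner arc $X\le0$, $Q\le\Lambda_c^2$ and $\Lambda\le\Lambda_c$. Since $(1+a\alpha)\bar b^2\le1-a^2$, we get
\[
\mathcal R\le1+(1-a^2)l^2+4al\le5+l^2<5+T .
\]

On the outer arc $\tau\Lambda$ is increasing, so $\Lambda_c^2\le Q\le\Lambda_c^2+4\tau\Lambda(1-\xi)$. As $(1-\xi^2)X(4-X)\le4$, \eqref{R} gives
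\begin{equation}\label{R2}
\mathcal R\le5+\alpha\Lambda_c^2+a\big[(2+\alpha)\Lambda^2-4\tau\Lambda\big].
\end{equation}
Moreover $(\xi D)^2=Q+\xi^2\tau^2\ge\Lambda_c^2$, and hence
\[
\frac{d\Lambda}{d\tau}=\frac{\gamma\xi}\sigma\Big(1+\frac\tau D\Big)\le\frac{\gamma\xi}\sigma+\frac1{\Lambda_c}\,\frac{\gamma\xi^2\tau}{\sigma}.
\]
The functions $\gamma\xi/\sigma$ and $\gamma\xi^2\tau/\sigma$ increase with $\tau$. Their integrals over $(0,1)$ are $2b$ and $(1+2a)^{-1}\le\bar b^2$. Therefore
\[
\Lambda\le\Lambda_c+\tau(2\bar b+\bar b^2/\Lambda_c)\le\bar b\,(l+2.2\tau).
\]
The bracket in \eqref{R2} increases with $\Lambda\ge1$. After the substitution $\Lambda=\bar b(l+2.2\tau)$ it increases with $\tau$, because $\bar b\ge0.79$ and $l\ge5.1$. With $n=l+2.2$, and since $\bar b\ge\bar b^2$, we find
\[
(1+1.2a)(\mathcal R-5)\le(1-2a)l^2+a(3-2a)n^2-4an .
\]
Equivalently,
\[
(1+1.2a)(T+5-\mathcal R)\ge2n^2a^2-Aa+T-l^2,\qquad A:=3n^2-4n-2l^2-1.2T .
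\]
For $i=1$ we have $A=41.45$. For $i\ge2$ we have $A=-0.2l^2+8l+11.42$ with $l\ge9.5$. In both cases $A\le6.1n$. So the right-hand side is at least $2(na)^2-6.1na+4.75$, which is positive because $6.1^2<38$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{upper}]
Fix $1\le i\le m-1$. Let $\psi$ solve \eqref{lin} with $\kappa=4i+2$ and $e^{-\kappa t}\psi\to1$ at $-\infty$. As in Section \ref{s:formula}, $\psi>0$ on $(-\infty,t_1]$ and $\psi'/\psi>-1$ at $t_1$.

The function $R=\psi'/\psi$ solves $R'+R^2+W=\kappa^2$. We apply Lemma \ref{l:bar} successively on $(t_1,t_2),\dots,(t_i,t_{i+1})$ and obtain $R>S$ on each of these intervals. Hence $\psi>0$ on $(-\infty,t_{i+1}]$, and $\eta=\psi'-g\psi$ is positive at $t_{i+1}$.

If $i<m-1$, the system $\psi'=g\psi+\eta$, $\eta'=(\kappa^2-1)\psi-g\eta$ keeps $\psi$ positive on $[t_{i+1},c_{i+1})$. By Sturm comparison with $\zeta$, the function $\psi$ has at most one zero in each of the intervals $[c_{i+1},c_{i+2}],\dots,[c_{m-1},0]$.

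In all cases $\psi$ has at most $m-1-i$ zeros in $(-\infty,0]$. By the oscillation theorem, $\kappa_{m-i}<4i+2$. Now \eqref{index} gives
\[
\ind(u_{p,m})\le m+2\sum_{i=1}^{m-1}(4i+1)=4m^2-m-2 .\qedhere
\]
\end{proof}

\appendix
\section{Two elementary lemmas}

\begin{lemma}\label{l:h}
The function $h$ in \eqref{h} is bounded, positive and nonincreasing on $(0,1)$.
\end{lemma}

\begin{proof}
The integrand in \eqref{h} changes sign once, from positive to negative, and its integral over $(0,1)$ is zero. So $h>0$, and $h=O(\sigma z)\to0$ as $\tau\to1$. Also $h$ is smooth at $0$. Differentiating its equation gives
\[
(\tau^2\xi h_\tau)_\tau=2\tau^2\xi\,(2ah-\sigma)/\sigma^2 .
\]
Suppose that $h_\tau>0$ on a maximal interval $(\tau_0,\tau_1)\subset(0,1)$. Since $\tau^2\xi h_\tau$ vanishes at $\tau_0$, the function $2ah-\sigma$ is positive at points arbitrarily close to $\tau_0$. It is increasing on $(\tau_0,\tau_1)$, so it is positive on the whole interval. Thus $\tau^2\xi h_\tau$ increases, which forces $\tau_1=1$. This contradicts $h(1^-)=0$.
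\end{proof}

\begin{lemma}\label{l:x}
The numbers in \eqref{infty} satisfy $x_1<5.19$ and $x_i\le4i+\frac32-\frac1{4i}$ for $i\ge1$.
\end{lemma}

\begin{proof}
The functions $f_\pm(y)=ye^{\pm1/y}$ increase for $y\ge1$, and $f_-(x_{i+1}-1)=f_+(x_i+1)$. Since $f_-(4.19)>3.3>2\sqrt e$, we have $x_1<5.19$.

Assume the second bound for some $i\geq 1$. Put $y=4i+\frac52-\frac1{4i}$ and $d=\frac1{4i(i+1)}$, so that $y>6$ and $dy^2\ge4$. By Taylor's formula,
\[
f_-(y+2+d)-f_+(y)\ge d-\frac{2+d}{2y^2}-\frac1{6y^2}-\frac1{5y^2}>0 .
\]
Hence $x_{i+1}\le y+3+d$, which is the bound for $i+1$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AP} A. Aftalion, F. Pacella, \emph{Qualitative properties of nodal solutions of semilinear elliptic equations in radially symmetric domains}, C. R. Math. Acad. Sci. Paris 339 (2004), 339--344.

\bibitem{A} A. L. Amadori, \emph{On the asymptotically linear H\'enon problem}, arXiv:1906.00433.

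\bibitem{ADI} A. L. Amadori, F. De Marchis, I. Ianni, \emph{Morse index computation for radial solutions of the H\'enon problem in the disk}, arXiv:2102.13553.

\bibitem{DIP} F. De Marchis, I. Ianni, F. Pacella, \emph{Exact Morse index computation for nodal radial solutions of Lane-Emden problems}, Math. Ann. 367 (2017); arXiv:1507.01360.

\bibitem{DIP2} F. De Marchis, I. Ianni, F. Pacella, \emph{A Morse index formula for radial solutions of Lane-Emden problems}, Adv. Math. 322 (2017); arXiv:1605.03357.

\bibitem{E} \'A. Elbert, \emph{Concavity of the zeros of Bessel functions}, Studia Sci. Math. Hungar. 12 (1977), 81--88.

\bibitem{FPP} B. Fazekas, F. Pacella, M. Plum, \emph{Approximate nonradial solutions for the Lane-Emden problem in the ball}, Adv. Nonlinear Anal. 11 (2022), 268--284.

\bibitem{GI} F. Gladiali, I. Ianni, \emph{Quasi-radial nodal solutions for the Lane-Emden problem in the ball}, arXiv:1709.03315.

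\bibitem{GGP} M. Grossi, C. Grumiau, F. Pacella, \emph{Lane Emden problems with large exponents and singular Liouville equations}, J. Math. Pures Appl. 101 (2014), 735--754.

\bibitem{IS} I. Ianni, A. Salda\~na, \emph{Sharp asymptotic behavior of radial solutions of some planar semilinear elliptic problems}, arXiv:1908.10503.

\end{thebibliography}

\end{document}
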